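\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\coin}{coin}
\DeclareMathOperator{\vol}{vol}

\title[Extremal covering indices]
{Sharp growth rates for the extremal covering indices of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider the convex bodies in \(\R^n\) that are hardest, and those that are
  easiest, to cover by smaller homothetic copies. For every integer \(k\geq2\),
  we show that the largest number of translates of \(K/k\) needed to cover \(K\)
  is \((k+1)^{n+O(\log n)}\), so the volumetric estimate has the correct base.
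  Hence the supremum of the covering index of Bezdek and Khan is
  \(3^{n+O(\log n)}\). They asked whether the ball maximizes this index; it does
  not for any \(n\geq28\). At the other extreme, we prove that the infima of the
  weak covering index and of Swanepoel's covering parameter lie between
  \(0.32n^2\) and \((8/9+o(1))n^2\). Finally, for \(n<m\leq2^n\), the least
  ratio with which some convex body is covered by \(m\) of its homothets is
  \(1-\Theta(\ln(3m/n)/n)\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(\KK^n\) be the family of \emph{convex bodies} in \(\R^n\). For
\(K\in\KK^n\) and \(\gamma>0\), let \(N(K,\gamma K)\) be the least number of
translates of \(\gamma K\) whose union contains \(K\), and put
\begin{displaymath}
  \Gamma_m(K)=\inf\{\gamma>0:\ N(K,\gamma K)\leq m\}
  \quad\text{and}\quad
  h_n(\gamma)=\sup_{K\in\KK^n}N(K,\gamma K).
\end{displaymath}
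Hadwiger's covering conjecture predicts that \(\Gamma_{2^n}(K)<1\) for all
\(K\in\KK^n\); see the survey \cite{BK2}. Its quantitative forms take into
account the sizes of the copies as well as their number. Swanepoel
\cite{Swanepoel} introduced the \emph{covering parameter}
\begin{displaymath}
  C(K)=\inf\left\{\sum_i\frac1{1-\lambda_i}:\
    K\subseteq\bigcup_i(c_i+\lambda_iK),\ 0<\lambda_i<1\right\},
\end{displaymath}
and Bezdek and Khan \cite{BK1} introduced the \emph{covering index} and the
\emph{weak covering index}
\begin{align*}
  \coin(K)&=\inf\left\{\frac m{1-\Gamma_m(K)}:\ \Gamma_m(K)\leq\frac12\right\},\\
  \coin_w(K)&=\inf\left\{\frac m{1-\Gamma_m(K)}:\ \Gamma_m(K)<1\right\}.
\end{align*}
These definitions give
\begin{equation}
  \label{eq:chain}
  C(K)\leq\coin_w(K)\leq\coin(K)\leq2N(K,K/2).
\end{equation}

Bezdek and Khan proved that cubes minimize \(\coin\) in every dimension and that
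discs maximize it in the plane. They asked whether the Euclidean ball \(B_2^n\)
is a maximizer for all \(n\) (\cite{BK1} and \cite[Section 4]{BK2}), and whether
\(\coin\) is upper semicontinuous \cite[Problem 1]{BK1}. They also pointed out
that the extremal problems for \(C\) and \(\coin_w\) are open.

The function \(h_n(\gamma)\) was considered by Nasz\'odi \cite{Naszodi}. The
volumetric estimate
\begin{equation}
  \label{eq:volumetric}
  N(K,\gamma K)\leq\left(1+\frac1\gamma\right)^{n+O(\log n)}
\end{equation}
is due to Rogers and Zong \cite{RZ} for centrally symmetric \(K\), and follows
for arbitrary \(K\) from recent work of Gorodzha \cite{Gorodzha}. Lian, Wu and
Xue \cite{LWX} used sections of cubes to show that
\(\max_K\Gamma_{2^n}(K)\to1\). For \(\gamma=1/2\), the ball needs only
\(2^{n+O(\log n)}\) copies \cite{VergerGaugry}, as few as the cube up to a
polynomial factor. The best lower bound for \(h_n(1/2)\) known to us comes from
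Talata's bodies with large strict Hadwiger number \cite[Theorem 1.3]{Talata},
which give
\begin{displaymath}
  h_n(1/2)\geq\frac{16}{35}(\sqrt7)^n,\quad \sqrt7=2.645\cdots.
\end{displaymath}
This already implies that the ball does not maximize \(\coin\) when \(n\) is
large, although we have not seen the implication recorded. It leaves the growth
rate between \(\sqrt7\) and \(3\). Our first result determines this rate, and
the corresponding rate for every ratio \(1/k\).

\begin{theorem}
  \label{thm:ratio}
  For all integers \(n,k\geq2\),
  \begin{displaymath}
    (k+1)^{n-1}\leq h_n(1/k)\leq5n\ln(6kn)\,(k+1)^n.
  \end{displaymath}
  The lower bound holds for unconditional polytopes arbitrarily close to
  \([-1,1]^n\). Moreover, for every \(b\in(1,k+1)\) there is \(\gamma>1/k\) such
  that \(h_n(\gamma)\geq b^n\) for all sufficiently large \(n\).
\end{theorem}

The cube itself is covered by \(k^n\) copies of ratio \(1/k\). The case \(k=2\)
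gives the following answer to the two questions of Bezdek and Khan.

\begin{theorem}
  \label{thm:coin}
  For every \(n\geq2\),
  \begin{displaymath}
    2\cdot3^{n-1}\leq\sup_{K\in\KK^n}\coin(K)\leq10n\ln(12n)\,3^n.
  \end{displaymath}
  The ball does not maximize \(\coin\) when \(n\geq28\), and \(\coin\) is not
  upper semicontinuous at the cube when \(n\geq3\).
\end{theorem}

We turn to the opposite extreme. Covering a simplex from its vertices shows that
\(\coin_w\) can be as small as \((n+1)^2\). Comparison of volumes gives
\(\coin_w(K)\geq cn^2/\ln n\) with an absolute constant \(c>0\). For centrally
symmetric \(K\), the estimate of Gluskin and Litvak \cite{GL} for the vertex
index, combined with \cite{Swanepoel}, gives \(C(K)\geq cn^{3/2}\). We find the
order of both infima.

\begin{theorem}
  \label{thm:weak}
  For every \(n\geq2\),
  \begin{displaymath}
    0.32\,n^2\leq\inf_{K\in\KK^n}C(K)\leq\inf_{K\in\KK^n}\coin_w(K)
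    \leq(n+1)^2-\left\lfloor\frac{n+1}3\right\rfloor^2.
  \end{displaymath}
\end{theorem}

It is known that \(\min_K\Gamma_{2^n}(K)=1/2\), cf.\ \cite{HMW}. The last result
treats every smaller number of copies for which a covering is possible.

\begin{theorem}
  \label{thm:gamma}
  If \(n\geq2\) and \(n+1\leq m\leq2^n\), then
  \begin{displaymath}
    \frac{\ln(3m/n)}{8n}\leq1-\inf_{K\in\KK^n}\Gamma_m(K)
    \leq\frac{5\ln(3m/n)}n.
  \end{displaymath}
\end{theorem}

These theorems concern growth rates. They do not identify the extremal bodies,
and they give no new upper bound in Hadwiger's conjecture.

\medskip

Throughout, \(n\geq2\) and \([m]=\{1,\ldots,m\}\). If \(K=-K\), we write
\(\norm{\cdot}_K\) for the norm with unit ball \(K\). A translate of \(\gamma
K\) then has diameter \(2\gamma\) in this norm. Therefore, for every finite
\(P\subseteq K\),
\begin{equation}
  \label{eq:separated}
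  \norm{p-q}_K>2\gamma\ \text{ for all distinct }p,q\in P
  \quad\Longrightarrow\quad N(K,\gamma K)\geq\#P.
\end{equation}

\section{Sharp estimates for the ratios \(1/k\)}
\label{sec:large}

The lower bounds in Theorems \ref{thm:ratio} and \ref{thm:coin} come from
\eqref{eq:separated}. The cube \([-1,1]^{n-1}\) contains a grid of
\((k+1)^{n-1}\) points whose neighbouring points are at distance exactly
\(2/k\). In Subsection \ref{subsec:grid} we lift these points to rapidly
decreasing heights and tilt the side facets of \([-1,1]^n\), so that all
distances become larger than \(2/k\). The idea of spending one dimension on a
perturbation with widely separated scales is taken from the construction of
acute sets by Gerencs\'er and Harangi \cite{GH}. Subsection \ref{subsec:upper}
contains the upper bounds, which follow from \cite{Gorodzha} by a standard
rounding argument. The theorems are deduced in Subsection \ref{subsec:proofs}.

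\subsection{A lifted grid}
\label{subsec:grid}

Fix \(k\geq2\) and \(\eps\in(0,1/(2k))\). Put
\begin{displaymath}
  G=\left\{-1+\frac{2j}k:\ j=0,1,\ldots,k\right\}^{n-1}
  \quad\text{and}\quad L=\#G=(k+1)^{n-1}.
\end{displaymath}
For \(g\in G\), let \(w(g)\) be the number of coordinates of \(g\) equal to
\(\pm1\). Enumerate \(G\) as \(g_1,\ldots,g_L\) so that
\begin{equation}
  \label{eq:order}
  w(g_1)\leq w(g_2)\leq\cdots\leq w(g_L).
\end{equation}
Denote the \(\ell\)-th coordinate of \(g_i\) by \(g_{i,\ell}\), and set
\begin{displaymath}
  I=\{(i,\ell)\in[L]\times[n-1]:\ |g_{i,\ell}|<1\}.
\end{displaymath}
Writing points of \(\R^n\) as \((x,t)\in\R^{n-1}\times\R\), define
\begin{displaymath}
  K_\eps=\left\{(x,t)\in[-1,1]^n:\
    |x_\ell|+\eps^i|t|\leq1+\eps^{2i+1},~\forall(i,\ell)\in I\right\}
\end{displaymath}
and
\begin{displaymath}
  p_j=\left((1-\eps^{2j+1})g_j,\ \eps^j\right),~\forall j\in[L].
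\end{displaymath}
The set \(K_\eps\) is an unconditional polytope, and
\begin{equation}
  \label{eq:near-cube}
  \frac1{1+\eps}[-1,1]^n\subseteq K_\eps\subseteq[-1,1]^n.
\end{equation}

\begin{lemma}
  \label{lem:inside}
  We have \(p_j\in K_\eps\) for every \(j\in[L]\).
\end{lemma}
\begin{proof}
  Clearly, \(p_j\in[-1,1]^n\). Let \((i,\ell)\in I\) and put
  \begin{displaymath}
    s=(1-\eps^{2j+1})|g_{j,\ell}|+\eps^{i+j}.
  \end{displaymath}
  We need to show that \(s\leq1+\eps^{2i+1}\). If \(j>i\), this follows from
  \(i+j\geq2i+1\). If \(j<i\), then \(i+j\geq2j+1\), and hence \(s\leq1\). If
  \(j=i\), then \(|g_{j,\ell}|\leq1-2/k\) by the definition of \(I\), so
  \(s\leq1-2/k+\eps^2\leq1\).
\end{proof}

\begin{lemma}
  \label{lem:distance}
  If \(1\leq i<j\leq L\), then \(\norm{p_i-p_j}_{K_\eps}>2/k\).
\end{lemma}
\begin{proof}
  Write \(p_i-p_j=(x,t)\). Then
  \begin{equation}
    \label{eq:differences}
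    t\geq\eps^i-\eps^{i+1}\quad\text{and}\quad
    |x_\ell|\geq|g_{i,\ell}-g_{j,\ell}|-2\eps^{2i+1},~\forall\ell\in[n-1].
  \end{equation}
  If \(\norm{g_i-g_j}_\infty\geq4/k\), then \eqref{eq:near-cube} and
  \eqref{eq:differences} give
  \begin{displaymath}
    \norm{p_i-p_j}_{K_\eps}\geq\norm{x}_\infty\geq\frac4k-2\eps^3>\frac2k.
  \end{displaymath}

  Otherwise \(\norm{g_i-g_j}_\infty=2/k\). Let \(D\) be the nonempty set of
  coordinates in which \(g_i\) and \(g_j\) differ. Suppose that
  \(|g_{i,\ell}|=1\) for all \(\ell\in D\). Since \(k\geq2\), we would have
  \(|g_{j,\ell}|=1-2/k<1\) for all \(\ell\in D\), and so \(w(g_j)<w(g_i)\). This
  contradicts \eqref{eq:order}. Thus there is \(\ell\in D\) with \((i,\ell)\in
  I\). By \eqref{eq:differences}, \(\eps<1/4\), and \(2/k\leq1\),
  \begin{displaymath}
    |x_\ell|+\eps^i|t|\geq\frac2k+\eps^{2i}-3\eps^{2i+1}
    >\frac2k+\eps^{2i+1}\geq\frac2k\left(1+\eps^{2i+1}\right).
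  \end{displaymath}
  Hence \(p_i-p_j\notin(2/k)K_\eps\).
\end{proof}

\subsection{Upper bounds}
\label{subsec:upper}

A finite nonnegative Borel measure \(\mu\) on \(\R^n\) is said to \emph{cover}
\(A\) by translates of \(T\) if
\begin{displaymath}
  \mu\{c\in\R^n:\ x\in c+T\}\geq1,~\forall x\in A.
\end{displaymath}

\begin{lemma}[{\cite[Proposition 1]{Gorodzha}}]
  \label{lem:fractional}
  Let \(A,T\subseteq\R^n\) be nonempty compact sets with \(\vol(T)>0\). Some
  measure of total mass at most \(\vol(A+T)/\vol(T)\) covers \(A\) by translates
  of \(T\).
\end{lemma}

The next lemma is the greedy argument of Lov\'asz \cite{Lovasz} and Stein
\cite{Stein}, applied to a net as in \cite[Section 4]{Gorodzha}.

\begin{lemma}
  \label{lem:rounding}
  Let \(K\in\KK^n\) contain \(0\) in its interior, \(S=K\cap(-K)\), and
  \(0<\delta<\gamma\). If a measure of total mass at most \(F\) covers \(K\) by
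  translates of \((\gamma-\delta)K\), then
  \begin{displaymath}
    N(K,\gamma K)\leq1+F\ln M,\quad\text{where}\quad
    M=\left(1+\frac2\delta\right)^n\frac{\vol(K)}{\vol(S)}.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let \(\Lambda\subseteq K\) be a maximal set whose points have mutual distances
  greater than \(\delta\) in \(\norm{\cdot}_S\). The sets \(x+(\delta/2)S\),
  \(x\in\Lambda\), are disjoint and lie in \((1+\delta/2)K\), so \(\#\Lambda\leq
  M\). By maximality, \(K\subseteq\Lambda+\delta S\).

  For each \(R\subseteq\Lambda\), the integral of \(\#(R\cap(c+(\gamma-\delta)K))\)
  with respect to the given measure is at least \(\#R\). Hence some translate of
  \((\gamma-\delta)K\) contains at least \(\#R/F\) points of \(R\). After \(j\)
  successive choices of this kind, at most \(Me^{-j/F}\) points of \(\Lambda\)
  remain uncovered, and this number is less than \(1\) for \(j=\lfloor F\ln
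  M\rfloor+1\). The lemma follows from \((\gamma-\delta)K+\delta
  S\subseteq\gamma K\).
\end{proof}

\begin{lemma}
  \label{lem:upper}
  For every \(K\in\KK^n\) and every \(\gamma\in(0,1)\),
  \begin{equation}
    \label{eq:upper-general}
    N(K,\gamma K)\leq5n\ln\left(\frac{6n}\gamma\right)\left(1+\frac1\gamma\right)^n.
  \end{equation}
  Moreover,
  \begin{equation}
    \label{eq:upper-ball}
    N(B_2^n,B_2^n/2)\leq9n\ln(4n+1)\,5^{n/2}.
  \end{equation}
\end{lemma}
\begin{proof}
  The mean of \(\vol(K\cap(z-K))\) over \(z\in2K\) is \(2^{-n}\vol(K)\). After a
  translation we may therefore assume that \(\vol(S)\geq2^{-n}\vol(K)\). Take
  \(\delta=\gamma/n\). Then \(M\leq(6n/\gamma)^n\) in Lemma \ref{lem:rounding}.
  Since \((1-1/n)^{-n}\leq4\), Lemma \ref{lem:fractional} provides a measure of
  mass at most
  \begin{displaymath}
    \left(1+\frac1{\gamma-\delta}\right)^n\leq4\left(1+\frac1\gamma\right)^n.
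  \end{displaymath}
  This proves \eqref{eq:upper-general}.

  For the ball, take \(\gamma=1/2\), \(\delta=1/(2n)\), and
  \(\rho=\gamma-\delta\). If \(x\in B_2^n\), \(y\in\rho B_2^n\), and \(\langle
  x,y\rangle\leq0\), then \(\norm{x+y}_2\leq\sqrt5/2\). Thus Lebesgue measure on
  \((\sqrt5/2)B_2^n\), multiplied by \(2/\vol(\rho B_2^n)\), covers \(B_2^n\) by
  translates of \(\rho B_2^n\). Its mass is at most \(8\cdot5^{n/2}\). Lemma
  \ref{lem:rounding}, with \(M=(4n+1)^n\), gives \eqref{eq:upper-ball}.
\end{proof}

\subsection{The estimates for \(h_n(1/k)\) and the covering index}
\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
  The upper bound is \eqref{eq:upper-general}. Lemmas \ref{lem:inside} and
  \ref{lem:distance}, together with \eqref{eq:separated}, show that
  \begin{displaymath}
    N(K_\eps,K_\eps/k)\geq(k+1)^{n-1}.
  \end{displaymath}
  By \eqref{eq:near-cube}, \(K_\eps\) tends to the cube as \(\eps\to0\).

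  Let \(b\in(1,k+1)\), and choose \(d\geq2\) with \((k+1)^{d-1}>b^d\). Carry out
  the construction in dimension \(d\), and denote the resulting body and point
  set by \(K_0\) and \(P_0\). Since \(P_0\) is finite, there is \(\gamma>1/k\)
  such that all distances in \(P_0\) exceed \(2\gamma\). For \(n\geq d\), put
  \(s=\lfloor n/d\rfloor\) and \(K=K_0^s\times[-1,1]^{n-sd}\). The norm of a
  Cartesian product is the maximum of the norms of its factors. Hence
  \eqref{eq:separated}, applied to \(P_0^s\times\{0\}\), gives
  \begin{displaymath}
    h_n(\gamma)\geq(k+1)^{(d-1)s}\geq b^n
  \end{displaymath}
  for all sufficiently large \(n\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coin}]
  The upper bound follows from \eqref{eq:chain} and \eqref{eq:upper-general}.

  Take \(k=2\) and suppose that \(\Gamma_m(K_\eps)\leq1/2\). The strict
  inequality in Lemma \ref{lem:distance} implies that \(m\geq3^{n-1}\). By
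  \eqref{eq:near-cube}, the \(3^n\) points of \((1+\eps)^{-1}\{-1,0,1\}^n\) lie
  in \(K_\eps\) and have mutual distances at least \((1+\eps)^{-1}\). Thus
  either \(m\geq3^n\) or \(\Gamma_m(K_\eps)\geq1/(2+2\eps)\). In both cases,
  \begin{displaymath}
    \frac m{1-\Gamma_m(K_\eps)}\geq\frac{2+2\eps}{1+2\eps}\,3^{n-1}.
  \end{displaymath}
  Consequently,
  \begin{equation}
    \label{eq:liminf}
    \liminf_{\eps\to0}\coin(K_\eps)\geq2\cdot3^{n-1},
  \end{equation}
  which proves the lower bound. Since
  \(\coin([-1,1]^n)\leq2^{n+1}<2\cdot3^{n-1}\) for \(n\geq3\), it also shows
  that upper semicontinuity fails at the cube.

  By \eqref{eq:chain}, \eqref{eq:upper-ball}, and \eqref{eq:liminf}, the ball is
  not a maximizer whenever
  \begin{displaymath}
    \left(\frac95\right)^{n/2}>27n\ln(4n+1).
  \end{displaymath}
  For \(n=28\), the left-hand side exceeds \(3700\) and the right-hand side is
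  less than \(3600\). If \(n\geq28\) is increased by one, the left-hand side is
  multiplied by \(3/\sqrt5>1.34\), and the right-hand side by at most
  \((1+1/n)^2<1.08\). So the inequality holds for all \(n\geq28\).
\end{proof}

\begin{remark}
  Considering the cube when \(1/\gamma\notin\Z\), and using Theorem
  \ref{thm:ratio} otherwise, we obtain
  \begin{displaymath}
    \left\lfloor\frac1\gamma\right\rfloor+1
    \leq\liminf_{n\to\infty}h_n(\gamma)^{1/n}
    \leq\limsup_{n\to\infty}h_n(\gamma)^{1/n}\leq\frac1\gamma+1,
    ~\forall\gamma\in(0,1).
  \end{displaymath}
  We do not know the exact rate when \(1/\gamma\notin\Z\).
\end{remark}

\section{Sharp estimates for coverings by few homothets}
\label{sec:small}

The lower bound in Theorem \ref{thm:weak} and the upper bound in Theorem
\ref{thm:gamma} follow from one inequality, Lemma \ref{lem:product}, which holds
for every homothetic covering. To prove it, we apply the covering repeatedly,
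always with the same step length. The steps then commute, so the resulting
copies are indexed by multisets rather than by sequences, and a comparison of
volumes becomes much stronger. Counting multisets in this way is familiar from
Maurey's empirical method \cite{Pisier}, and was used in \cite{LMW} to construct
coverings of polytopes. The matching examples are joins of cubes, described in
Lemma \ref{lem:join}.

\subsection{A product inequality and joins of cubes}

\begin{lemma}
  \label{lem:product}
  Let \(K\in\KK^n\) and \(\eta_1,\ldots,\eta_m\in(0,1)\). If
  \begin{displaymath}
    K\subseteq\bigcup_{i\in[m]}\left(c_i+(1-\eta_i)K\right),
  \end{displaymath}
  then
  \begin{equation}
    \label{eq:product}
    \prod_{i\in[m]}\left(1-e^{-\alpha n\eta_i}\right)
    \leq\left(\alpha e^{1-\alpha}\right)^n,~\forall\alpha\in(0,1).
  \end{equation}
\end{lemma}
\begin{proof}
  Let \(\rho\geq\alpha\) and \(y\in K\), and choose \(i\) with \(y\in
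  c_i+(1-\eta_i)K\). By convexity,
  \begin{displaymath}
    \rho y=(\rho-\alpha)y+\alpha y\in\alpha c_i+(\rho-\alpha\eta_i)K.
  \end{displaymath}
  Hence
  \begin{equation}
    \label{eq:step}
    \rho K\subseteq\bigcup_{i\in[m]}\left(\alpha c_i+(\rho-\alpha\eta_i)K\right),
    ~\forall\rho\geq\alpha.
  \end{equation}
  For \(q\in\Z_{\geq0}^m\), put
  \begin{displaymath}
    \rho(q)=1-\alpha\sum_{i\in[m]}q_i\eta_i\quad\text{and}\quad
    K_q=\alpha\sum_{i\in[m]}q_ic_i+\rho(q)K.
  \end{displaymath}
  Let \(e_1,\ldots,e_m\) be the standard basis of \(\Z^m\). If
  \(\rho(q)\geq\alpha\), then \(\rho(q+e_i)>0\) for every \(i\), and
  \eqref{eq:step} gives \(K_q\subseteq\bigcup_iK_{q+e_i}\). Start from \(q=0\)
  and repeat this replacement as long as it applies. Each step lowers \(\rho\)
  by at least \(\alpha\min_i\eta_i\), so the process stops, and
  \begin{displaymath}
    K\subseteq\bigcup_{q\in T}K_q,\quad\text{where}\quad
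    T=\{q\in\Z_{\geq0}^m:\ 0<\rho(q)<\alpha\}.
  \end{displaymath}
  Comparing volumes, we get \(1\leq\sum_{q\in T}\rho(q)^n\).

  The function \(\rho\mapsto\rho e^{1-\rho}\) is increasing on \((0,1)\).
  Therefore, for \(q\in T\),
  \begin{displaymath}
    \rho(q)^n\leq\left(\alpha e^{1-\alpha}\right)^ne^{-n(1-\rho(q))}
    =\left(\alpha e^{1-\alpha}\right)^n\prod_{i\in[m]}e^{-\alpha n\eta_iq_i}.
  \end{displaymath}
  Summing the right-hand side over all \(q\in\Z_{\geq0}^m\) gives
  \begin{displaymath}
    1\leq\left(\alpha e^{1-\alpha}\right)^n
    \prod_{i\in[m]}\left(1-e^{-\alpha n\eta_i}\right)^{-1}.\qedhere
  \end{displaymath}
\end{proof}

We shall use \eqref{eq:product} with \(\alpha=1/5\). Since \(\ln5>8/5\), taking
logarithms yields
\begin{equation}
  \label{eq:log-form}
  \sum_{i\in[m]}-\ln\left(1-e^{-n\eta_i/5}\right)\geq\frac{4n}5.
\end{equation}

Let \(k_1,\ldots,k_r\geq0\) be integers with \(\sum_j(k_j+1)=n+1\). Choose cubes
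\(Q_j\) of dimensions \(k_j\) whose affine hulls are affinely independent in
\(\R^n\); a cube of dimension \(0\) is a point. Their \emph{join} is the convex
hull of their union, and it belongs to \(\KK^n\).

\begin{lemma}
  \label{lem:join}
  Let \(J\) be the join of \(Q_1,\ldots,Q_r\). Put \(\theta_j=1\) if \(k_j=0\)
  and \(\theta_j=1/2\) otherwise, and set
  \begin{displaymath}
    m=\sum_{j\in[r]}2^{k_j}\quad\text{and}\quad
    \frac1\eta=\sum_{j\in[r]}\frac1{\theta_j}.
  \end{displaymath}
  Then \(\Gamma_m(J)\leq1-\eta\).
\end{lemma}
\begin{proof}
  Write \(x\in J\) as a convex combination \(\sum_js_jx_j\) with \(x_j\in Q_j\).
  There is an index \(j\) with \(s_j\theta_j\geq\eta\), since otherwise
  \(\sum_js_j<1\). We can write \(x_j=\theta_jv+(1-\theta_j)y\), where \(v\) is
  a vertex of \(Q_j\) and \(y\in Q_j\). Then
  \begin{displaymath}
    x-\eta v=(s_j\theta_j-\eta)v+s_j(1-\theta_j)y+\sum_{i\neq j}s_ix_i
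    \in(1-\eta)J,
  \end{displaymath}
  because the coefficients are nonnegative and sum to \(1-\eta\). There are
  \(m\) possible vertices \(v\).
\end{proof}

\subsection{The estimates for \(C(K)\), \(\coin_w(K)\), and \(\Gamma_m(K)\)}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
  For \(z\in(0,1)\), we have \(-\ln z\leq(1-z)/\sqrt z\). Applying this to \(z\)
  and to \(1-z\) gives
  \begin{displaymath}
    \ln z\cdot\ln(1-z)\leq\sqrt{z(1-z)}\leq\frac12.
  \end{displaymath}
  With \(z=e^{-u}\), this says that
  \begin{displaymath}
    -\ln(1-e^{-u})\leq\frac1{2u},~\forall u>0.
  \end{displaymath}
  Consider a covering of \(K\) with ratios \(\lambda_i=1-\eta_i\). We may assume
  that it is finite, since otherwise \(\sum_i1/\eta_i\) diverges. By
  \eqref{eq:log-form},
  \begin{displaymath}
    \frac5{2n}\sum_i\frac1{\eta_i}\geq\frac{4n}5.
  \end{displaymath}
  Thus \(C(K)\geq8n^2/25=0.32\,n^2\). The middle inequality is contained in
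  \eqref{eq:chain}.

  Write \(n+1=3a+b\) with \(a=\lfloor(n+1)/3\rfloor\), and let \(J\) be the join
  of \(a\) squares and \(b\) points. In Lemma \ref{lem:join} we have \(m=4a+b\)
  and \(1/\eta=2a+b\). Hence
  \begin{displaymath}
    \coin_w(J)\leq(4a+b)(2a+b)=(n+1)^2-a^2.\qedhere
  \end{displaymath}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
  Suppose that \(m\) translates of \((1-\eta)K\) cover \(K\), where
  \(\eta\in(0,1)\), and put \(u=n\eta/5\). Since
  \begin{displaymath}
    -\ln(1-e^{-u})=\ln\left(1+\frac1{e^u-1}\right)\leq\frac1{e^u-1},
  \end{displaymath}
  inequality \eqref{eq:log-form} gives
  \begin{displaymath}
    e^u\leq1+\frac{5m}{4n}\leq\frac{3m}n.
  \end{displaymath}
  So \(\eta\leq(5/n)\ln(3m/n)\), which proves the upper bound.

  For the lower bound, set
  \begin{displaymath}
    k=1+\left\lfloor\log_2\frac m{n+1}\right\rfloor\quad\text{and}\quad
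    r=\left\lceil\frac{n+1}{k+1}\right\rceil.
  \end{displaymath}
  Then \(1\leq k\leq n\) and \(r\leq2(n+1)/(k+1)\). Choose
  \(k_1,\ldots,k_r\in\{0,\ldots,k\}\) with \(\sum_j(k_j+1)=n+1\), and let \(J\)
  be the join of cubes of these dimensions. Since
  \(2^{k_j}\leq(k_j+1)2^{k-1}\), the total number of vertices is at most
  \((n+1)2^{k-1}\leq m\). By Lemma \ref{lem:join} and the monotonicity of
  \(\Gamma_m\) in \(m\),
  \begin{displaymath}
    1-\Gamma_m(J)\geq\frac1{2r}\geq\frac{k+1}{4(n+1)}\geq\frac{k+1}{6n}.
  \end{displaymath}
  Finally, \(m<2^k(n+1)\leq3\cdot2^{k-1}n\), and hence
  \begin{displaymath}
    \ln\frac{3m}n<k\ln2+\ln\frac92\leq\frac43(k+1).
  \end{displaymath}
  Combining the last two estimates gives \(1-\Gamma_m(J)\geq\ln(3m/n)/(8n)\).
\end{proof}

\end{document}
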